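\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf Two-weight and functional inequalities for stable-like Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the pairs of measures $(\mu,\nu)$ on $\R^d$ for which
$$\|f\|_{L^q(\nu)}^p\le C\iint\frac{|f(x)-f(y)|^p}{|x-y|^{d+\alpha}}\,\dd y\,\mu(\dd x),
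\qquad 1<p\le q<\infty,\quad 0<\alpha<p,$$
and likewise for the fractional Poincar\'e inequality on a cube. Neither measure is assumed to be doubling or absolutely continuous. We deduce explicit necessary and sufficient conditions for the Poincar\'e, logarithmic Sobolev, Sobolev and super-Poincar\'e inequalities of the stable-like Dirichlet form of an arbitrary probability measure, in every dimension. The proofs combine Green potentials with Orlicz duality.
\end{abstract}

\section{Introduction and main results}

Functional inequalities describe how fast a symmetric Markov process forgets its starting point. The Poincar\'e inequality gives a spectral gap, the logarithmic Sobolev inequality gives hypercontractivity, and the super-Poincar\'e inequality concerns the essential spectrum; see \cite{Chen,W00}. It is therefore useful to be able to read these inequalities off the coefficients of the process.

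For birth-death processes and one-dimensional diffusions this can be done through weighted Hardy inequalities \cite{BG,Chen}. For general Dirichlet forms there are capacitary criteria \cite{FU}, but they involve the capacity of every compact set. Huang and Wang \cite{HW} found explicit criteria for a class of jump processes, the time changes of the symmetric $\alpha$-stable process on the line with $1<\alpha<2$. They also pointed out that for other L\'evy-type forms the available conditions are only sufficient.

A basic example is the \emph{stable-like form} of a probability measure $\mu$ on $\R^d$,
\begin{equation}\label{form}
\E(f)=\int_{\R^d}\int_{\R^d}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,\dd y\,\mu(\dd x),\qquad 0<\alpha<2.
\end{equation}
This is the nonlocal counterpart of $\int|\nabla f|^2\dd\mu$. Mouhot, Russ and Sire \cite{MRS} derived a Poincar\'e inequality for it from a weighted classical one. Wang and Wang \cite{WW}, and then \cite{CW,JW}, gave sufficient conditions in terms of pointwise bounds on the density of $\mu$, such as $\dd\mu/\dd x\le C(1+|x|)^{-d-\alpha}$. These conditions are sharp on model families of radial densities. The aim of this paper is to find conditions that are necessary and sufficient for every $\mu$.

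We start from the idea on which \cite{HW} rests, and which goes back to \cite{BG,Chen} for diffusions. An Orlicz norm of $f^2$ is a supremum of integrals $\int f^2g\,\dd\mu$. Replacing $\mu$ by $g\mu$ while keeping the energy is a time change. A Green function criterion that is uniform over all time changes therefore yields the stronger inequalities as well.

In \eqref{form}, however, $\mu$ also occurs in the energy, and there is no formula for the Green function. We are thus led to a two-weight problem with an arbitrary measure on each side. Such weighted fractional Hardy and Poincar\'e inequalities have their own literature \cite{HKP,HMPV,MPW}, which provides sufficient conditions, or estimates for particular pairs of weights. When the measure in the energy is Lebesgue measure, the problem belongs to the classical theory of trace inequalities \cite{KS,MV}. We know of no explicit characterization for a general pair, and our first theorem gives one.

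Let $1<p\le q<\infty$ and $0<\alpha<p$, and denote conjugate exponents by a prime. Cubes are half-open, with sides parallel to the axes. A cube $Q$ has side $\ell(Q)$, center $x_Q$ and volume $|Q|$. We write $tQ$ for its concentric dilate and $f_Q$ for the Lebesgue average of $f$ over $Q$. Balls are open. For a Borel measure $\mu$ on $\R^d$ put
$$\kappa(y,r)=\int_{\R^d}\frac{\mu(\dd x)}{\max\{r,|x-y|\}^{d+\alpha}},$$
and assume that $\kappa(0,1)<\infty$. Fix a set $X$ and a number $\lambda$ of one of two kinds:
\begin{itemize}
\item $X=\R^d$ and $\lambda\ge0$, in which case we assume $\mu\ne0$;
\item $X$ is a cube, $\lambda>0$ and $\lambda\ge\kappa(x_X,\ell(X))$.
\end{itemize}
Let $\nu$ be a locally finite Borel measure on $\R^d$ carried by $X$. We look for the least constant $C_*\in[0,\infty]$ in
\begin{equation}\label{two}
\|f\|_{L^q(\nu)}\le C_*\,\E_X^\lambda(f)^{1/p},
\end{equation}
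where
$$\E_X^\lambda(f)=\int_X\Big(\lambda|f(y)|^p+\int_{\R^d}\frac{|f(x)-f(y)|^p}{|x-y|^{d+\alpha}}\mu(\dd x)\Big)\dd y.$$
Here $f$ is bounded and Lipschitz on $\R^d$, and has compact support if $X=\R^d$.

Let $\D$ be the family of dyadic subcubes of $X$. For $X=\R^d$, any translate or dilate of the standard grid may be used. For $Q\in\D$ define
$$c(Q)=|Q|\big(\lambda+\kappa(x_Q,\ell(Q))\big),\qquad w(Q)=\frac{\mu(3Q)}{\ell(Q)^{\alpha}\,c(Q)^{p'}},\qquad
G(Q)=\sum_{R\supseteq Q}c(R)^{1-p'}.$$
Sums and suprema over cubes run over $\D$, and $0/0=0$. Set
\begin{gather*}
A_1=\sup_Q\frac{\nu(Q)^{1/q}}{c(Q)^{1/p}},\qquad
A_2=\sup_R\frac{1}{\nu(R)^{1/q'}}\Big(\sum_{Q\subseteq R}w(Q)\nu(Q)^{p'}\Big)^{1/p'},\\
A_3=\sup_Q\nu(Q)^{1/q}G(Q)^{1/p'}.
\end{gather*}

\begin{theorem}[Two-weight inequality]\label{T1}
We have $C_*\asymp A_1+A_2$. If $p<q$, then also $C_*\asymp A_3$. The implied constants depend only on $d,\alpha,p,q$.
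\end{theorem}

For $X=\R^d$ and $\lambda=0$ this settles the inequality in the abstract. The Poincar\'e inequality on a cube is another special case.

\begin{cor}\label{C1}
Let $X$ be a cube, let $\mu\neq0$ and $\nu$ be finite measures on $X$, and take $\lambda=\mu(X)\ell(X)^{-d-\alpha}$. The least constant in
$$\|f-f_X\|_{L^q(\nu)}\le C_P\Big(\int_X\int_X\frac{|f(x)-f(y)|^p}{|x-y|^{d+\alpha}}\,\dd y\,\mu(\dd x)\Big)^{1/p}$$
satisfies $C_P\asymp A_1+A_2$, and $C_P\asymp A_3$ if $p<q$.
\end{cor}

\begin{remark}\rm
For $p=q$ neither $A_1$ nor $A_2$ can be dropped. If $X$ is a cube and $\mu=0$, then $A_2=0$, while $A_1<\infty$ says that $\nu$ has a bounded density. If $X=\R^d$, $\lambda=0$, $\mu$ is Lebesgue measure and $\alpha<d$, then $A_2$ is a testing constant of the type in \cite{KS}. In that case a measure with $\nu(B(x,r))\asymp r^{d-\alpha}$ on its support has $A_1<\infty$ and $A_2=\infty$. A general $\mu$ shows both behaviors, at different places and scales.
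\end{remark}

We now return to \eqref{form}. For the rest of this section $0<\alpha<2$, and $\mu$ is an arbitrary Borel probability measure on $\R^d$. All inequalities are understood for bounded Lipschitz $f$, so closability of the form plays no role. Write $\jb{x}=1+|x|$ and
$$V(x,r)=\Big(\frac{\jb{x}}{r}\Big)^{d+\alpha}\mu(B(x,r)).$$

\begin{theorem}[Poincar\'e inequality]\label{TP}
There is $C<\infty$ such that $\mu(f^2)-\mu(f)^2\le C\E(f)$ for all $f$ if and only if $\sup_xV(x,1)<\infty$.
\end{theorem}

Thus the known pointwise condition becomes necessary once it is averaged over unit balls. For the logarithmic Sobolev inequality the balls have to shrink at a definite rate. Let $\mathrm{Ent}(f^2)=\mu(f^2\log f^2)-\mu(f^2)\log\mu(f^2)$.

\begin{theorem}[Logarithmic Sobolev inequality]\label{TL}
There is $C<\infty$ such that $\mathrm{Ent}(f^2)\le C\E(f)$ for all $f$ if and only if
$$\sup_xV\big(x,\log^{-1/\alpha}(e+|x|)\big)<\infty.$$
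\end{theorem}

Next comes the Sobolev inequality, which is the form in which \cite{Chen,HW} treat Nash inequalities. Let $\mathscr W$ be the partition of $\R^d$ into $[-1,1)^d$ and the cubes of side $2^n$ that tile $[-2^{n+1},2^{n+1})^d\setminus[-2^n,2^n)^d$, $n\ge0$.

\begin{theorem}[Sobolev inequality]\label{TS}
Let $q>2$. There is $C<\infty$ such that $\|f-\mu(f)\|_{L^q(\mu)}^2\le C\E(f)$ for all $f$ if and only if
\begin{equation}\label{sob}
\sup_{X\in\mathscr W}\ \sup_{Q\subseteq X}\ \mu(Q)^{2/q}\sum_{Q\subseteq R\subseteq X}\frac1{|R|\,\kappa(x_R,\ell(R))}<\infty,
\end{equation}
where $Q$ and $R$ are dyadic subcubes of $X$. For $q<2+2\alpha/d$ this is equivalent to
$$\sup_xV\big(x,\jb{x}^{-\beta_q}\big)<\infty,\qquad \beta_q=\frac{(q-2)(d+\alpha)}{2\alpha-(q-2)d}.$$
\end{theorem}

Finally, the \emph{super-Poincar\'e inequality} of \cite{W00} holds if for each $\varepsilon>0$ there is $\beta(\varepsilon)<\infty$ such that
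\begin{equation}\label{spi}
\mu(f^2)\le\varepsilon\E(f)+\beta(\varepsilon)\mu(|f|)^2\quad\text{for all }f.
\end{equation}

\begin{theorem}[Super-Poincar\'e inequality]\label{TSP}
The super-Poincar\'e inequality holds if and only if $\lim_{|x|\to\infty}V(x,1)=0$.
\end{theorem}

The criteria are collected below. The third row, in which $\xi>0$, is also a case of Theorem \ref{TO}.
$$
\begin{array}{|c|c|}
\hline \text{Inequality}&\text{Criterion}\\
\hline \text{Poincar\'e}&\sup_xV(x,1)<\infty\\
\hline \text{Super-Poincar\'e}&\lim_{|x|\to\infty}V(x,1)=0\\
\hline \text{Orlicz-Poincar\'e, }\Phi(t)=t\log^\xi(e+t)&\sup_xV(x,\log^{-\xi/\alpha}(e+|x|))<\infty\\
\hline \text{Logarithmic Sobolev}&\sup_xV(x,\log^{-1/\alpha}(e+|x|))<\infty\\
\hline \text{Sobolev, }2<q<2+2\alpha/d&\sup_xV(x,\jb{x}^{-\beta_q})<\infty\\
\hline \text{Sobolev, any }q>2&\eqref{sob}\\
\hline
\end{array}
$$

Two examples show that these criteria cannot be expressed through pointwise bounds on a density, nor, as in \cite{HW}, through the tails $\mu(\{|x|>r\})$. They are verified in Section \ref{S6}.

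\begin{example}\label{E1}\rm
Let $v(x)=\jb{x}^{-d-\alpha}\log^{-\tau}(e+|x|)$ with $\tau\in\R$. Let $\mu_1$ be proportional to $v(x)\dd x$. Let $\mu_2$ be proportional to $\sum_{z\in\mathbb Z^d}v(z)\theta_z$, where $\theta_z$ is any probability measure on $B(z,e^{-|z|})$. For both measures the Poincar\'e inequality holds if and only if $\tau\ge0$, and the super-Poincar\'e inequality if and only if $\tau>0$. The logarithmic Sobolev inequality holds for $\mu_1$ if and only if $\tau\ge1$, and for $\mu_2$ if and only if $\tau\ge1+d/\alpha$. The statements on $\mu_1$ recover the model case of \cite{WW}.
\end{example}

\begin{example}\label{E2}\rm
Write $x=(x',x'')\in\R^j\times\R^{d-j}$ with $1\le j<d$, and let $\mu$ be proportional to $\jb{x'}^{-a}e^{-|x''|^2}\dd x$, where $a>j$. The Poincar\'e inequality holds if and only if $a\ge d+\alpha$. For $j+\alpha\le a<d+\alpha$ it therefore fails, although the tails of $\mu$ are $O(r^{-\alpha})$. Those are the tails of $\mu_1$ with $\tau=0$, for which it holds.
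\end{example}

Section \ref{S2} compares the energy with explicit Green potentials. Section \ref{S3} proves Theorem \ref{T1} and Corollary \ref{C1}. Section \ref{S4} treats Orlicz-Poincar\'e inequalities, from which Section \ref{proofs} derives Theorems \ref{TP}, \ref{TL} and \ref{TS}. Section \ref{S6} contains the proofs of Theorem \ref{TSP} and of the examples.

\section{Estimates for Green potentials}\label{S2}

In Sections \ref{S2} and \ref{S3} we work in the setting of Theorem \ref{T1}, and the constants in $\lesssim$ and $\asymp$ depend only on $d,\alpha,p,q$. Directly from the definition, $\mu(B(y,r))\le r^{d+\alpha}\kappa(y,r)$. Moreover $\kappa(y,r)\asymp\kappa(y',r')$ whenever $r\asymp r'$ and $|y-y'|\lesssim r$. For $Q\in\D$ put
$$b(Q)=\frac{\mu(3Q)}{\ell(Q)^{d+\alpha}},\qquad k(Q)=\lambda+\sum_{R\supseteq Q}b(R),\qquad k^-(Q)=k(Q)-b(Q).$$
For $x\in X$ let $k(x)=\sup_{Q\ni x}k(Q)\in(0,\infty]$.

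\begin{lemma}\label{L1}
\begin{itemize}
\item[\rm(1)] For $x,y\in\R^d$ and $r>0$,
$$\sum_{\ell(Q)\ge r}\ell(Q)^{-d-\alpha}\one_{3Q}(x)\one_{3Q}(y)\lesssim\max\{r,|x-y|\}^{-d-\alpha}.$$
\item[\rm(2)] $k(Q)\asymp\lambda+\kappa(y,\ell(Q))$ for $y\in5Q$.
\item[\rm(3)] $0<k(Q)\lesssim k^-(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1) only cubes with $\ell(Q)\ge\max\{r,|x-y|/(3\sqrt d)\}$ contribute, and at most $3^d$ of each size.

In (2) we may take $y=x_Q$. The upper bound for $k(Q)$ follows by integrating (1). For the lower bound let $x\in3X$, where $3\R^d=\R^d$. The smallest $R\supseteq Q$ with $x\in3R$ satisfies $\ell(R)\le2\max\{\ell(Q),|x-x_Q|\}$. Hence the part of $\kappa(x_Q,\ell(Q))$ that comes from $3X$ is $\lesssim k(Q)$. If $X$ is a cube, the remaining part is $\lesssim\kappa(x_X,\ell(X))\le\lambda$.

Positivity of $k(Q)$ follows from (2). If $Q$ has parent $\widehat Q$, then $3Q\subset3\widehat Q$, so $b(Q)\le2^{d+\alpha}b(\widehat Q)\le 2^{d+\alpha}k^-(Q)$. If $Q=X$, then $b(X)\lesssim\kappa(x_X,\ell(X))\le\lambda=k^-(X)$. This proves (3).
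\end{proof}

By (2), replacing $c(Q)$ by $|Q|k(Q)$ changes $w$, $G$ and the $A_i$ only by bounded factors. From now on we therefore take
$$c(Q)=|Q|k(Q),\qquad w(Q)=|Q|b(Q)c(Q)^{-p'}\le c(Q)^{1-p'}.$$
For a nonnegative family $h=(h_Q)_{Q\in\D}$ define the potential $\G h$ and the norm $\|h\|$ by
$$\G h=\sum_Q\frac{b(Q)}{k(Q)}h_Q\one_Q,\qquad \|h\|^p=\sum_Q|Q|b(Q)h_Q^p.$$

These definitions come from the following observation, which is not needed in the proofs. Let $p=2$ and let $X$ be a cube. The hierarchical form $\lambda\int_Xf^2+\sum_Rb(R)\int_R(f-f_R)^2$ is diagonal in the Haar basis, as in \cite{BGPW}, with eigenvalues $\lambda$ and $k(Q)$. Its Green operator is
$$f\longmapsto\frac fk+\sum_Q\Big(\frac1{k^-(Q)}-\frac1{k(Q)}\Big)f_Q\one_Q.$$
The second term has a kernel comparable to $\sum_{Q\ni x,y}w(Q)$ and accounts for $A_2$. The first term is a multiplication operator and accounts for $A_1$. For $d=\alpha=1$ and $p=2$, the quantity $G$ is the analogue of the kernel estimate in \cite{EEK} for harmonically weighted Dirichlet spaces.

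\subsection{Domination of a function by a potential}

\begin{prop}\label{P1}
For every $f$ as in \eqref{two} there are a family $h$ and a Borel function $u\ge0$ on $X$ such that $\|h\|^p+\int_Xu\,\dd y\lesssim\E_X^\lambda(f)$ and
\begin{equation}\label{dom}
|f(x)|\le\G h(x)+\Big(\frac{2u(x)}{k(x)}\Big)^{1/p}\one_{\{k(x)<\infty\}}\quad\text{for every }x\in X.
\end{equation}
\end{prop}

\begin{proof}
Put $u(y)=\lambda|f(y)|^p+\sum_{R\ni y}b(R)|f(y)-f_R|^p$. For every $x$ we have
$$\int_R|f-f_R|^p\dd y\le2^p\int_R|f(y)-f(x)|^p\dd y.$$
Integrate this over $x\in3R$ against $\ell(R)^{-d-\alpha}\mu$, sum over $R$, and use Lemma \ref{L1}(1) with $r\downarrow0$. This gives
\begin{equation}\label{osc}
\sum_Rb(R)\int_R|f-f_R|^p\dd y\lesssim\E_X^0(f),
\end{equation}
and hence $\int_Xu\,\dd y\lesssim\E_X^\lambda(f)$.

Let $\omega(R)=k(R)^2-k^-(R)^2$. Then $\omega(R)\le2b(R)k(R)$, and telescoping gives $\lambda^2+\sum_{R\supseteq Q}\omega(R)=k(Q)^2$. Define
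$$m(Q)=\frac1{k(Q)^2}\sum_{R\supseteq Q}\omega(R)f_R,\qquad m^-(Q)=\frac1{k^-(Q)^2}\sum_{R\supsetneq Q}\omega(R)f_R.$$
Both are convex combinations of the averages $f_R$ and of $0$, where $0$ has unnormalized weight $\lambda^2$. Also $m^-(Q)=m(\widehat Q)$. If $X$ is a cube, then $m^-(X)=0$. If $X=\R^d$, then $m(Q)\to0$ as $\ell(Q)\to\infty$, because $f$ has compact support. Since
$$m(Q)-m^-(Q)=\frac{\omega(Q)}{k(Q)^2}\big(f_Q-m^-(Q)\big),$$
the choice $h_Q=2|f_Q-m^-(Q)|$ gives
\begin{equation}\label{mG}
|m(Q)|\le\G h(x)\quad\text{for all }x\in Q.
\end{equation}

By Jensen's inequality,
$$|Q|b(Q)h_Q^p\le\frac{2^pb(Q)}{k^-(Q)^2}\int_Q\Big(\lambda^2|f|^p+2\sum_{R\supsetneq Q}k(R)b(R)|f-f_R|^p\Big)\dd y.$$
Lemma \ref{L1}(3) shows that $b(Q)/k^-(Q)^2\lesssim1/k^-(Q)-1/k(Q)$. For fixed $y$, these differences sum to at most $1/k(R)$ over the cubes with $y\in Q\subsetneq R$. If $\lambda>0$, they sum to at most $1/\lambda$ over all $Q\ni y$. Therefore $\|h\|^p\lesssim\int_Xu\,\dd y$.

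It remains to let $Q$ shrink to $x$ in \eqref{mG}. Suppose that $k(x)=\infty$. For a fixed $Q_1\ni x$, the total weight in $m(Q)$ of $0$ and of the cubes $R\supseteq Q_1$ is $k(Q_1)^2/k(Q)^2$, which tends to $0$. As $f$ is bounded and continuous, $m(Q)\to f(x)$. Suppose instead that $k(x)<\infty$. Jensen's inequality and $\lambda\le k(R)\le k(Q)$ for $R\supseteq Q$ give $|f(x)-m(Q)|^p\le2u(x)/k(Q)$. In both cases \eqref{dom} follows.
\end{proof}

\subsection{Smooth majorants of a potential}

For each cube $Q$ choose a smooth function $\varphi_Q$ with $\one_Q\le\varphi_Q\le\one_{2Q}$ and $|\nabla\varphi_Q|\lesssim1/\ell(Q)$. In the next statement the variable $y$ in the energy ranges over all of $\R^d$, even when $X$ is a cube.

\begin{prop}\label{P2}
For $Q\in\D$ we have $\E_{\R^d}^\lambda(\varphi_Q)\lesssim c(Q)$. If $h$ is finitely supported and $f=\sum_Q\frac{b(Q)}{k(Q)}h_Q\varphi_Q$, then $f\ge\G h$ and $\E_{\R^d}^\lambda(f)\lesssim\|h\|^p$.
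\end{prop}

\begin{proof}
First let $f=\sum_Qa_Q\varphi_Q$ be any finite sum with $a_Q\ge0$. For $r\in(0,\infty]$ put $f_r=\sum_{\ell(Q)\le r}a_Q\varphi_Q$ and $f^r=f-f_r$. With $r=|x-y|$,
\begin{equation}\label{split}
|f(x)-f(y)|\le|f^r(x)-f^r(y)|+f_r(x)+f_r(y).
\end{equation}

Fix $0<\varepsilon<\min\{\alpha,p-\alpha\}$. If $\ell(Q)>r$, then $|\varphi_Q(x)-\varphi_Q(y)|\lesssim\one_{5Q}(x)\,r/\ell(Q)$. The cubes $5Q$ of a given size have bounded overlap. H\"older's inequality with geometric weights therefore yields
\begin{align*}
|f^r(x)-f^r(y)|^p&\lesssim\sum_{\ell(Q)>r}a_Q^p\one_{5Q}(x)\big(r/\ell(Q)\big)^{p-\varepsilon},\\
f_r(x)^p&\lesssim\sum_{\ell(Q)\le r}a_Q^p\one_{5Q}(x)\big(r/\ell(Q)\big)^{\varepsilon}.
\end{align*}
Integrate against $|x-y|^{-d-\alpha}\dd y\,\mu(\dd x)$, first in $y$. We find that the first two terms of \eqref{split} contribute at most a constant times
\begin{equation}\label{easy}
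\sum_Qa_Q^p\,\ell(Q)^{-\alpha}\mu(5Q)\lesssim\sum_Qa_Q^pc(Q).
\end{equation}

The last term of \eqref{split}, together with $\lambda\int f^p$, contributes
\begin{equation}\label{hard}
\int_{\R^d}J(y)\,\dd y,\qquad J(y)=\int_{(0,\infty]}f_r(y)^p\,\sigma_y(\dd r).
\end{equation}
Here $\sigma_y$ is the image of $|x-y|^{-d-\alpha}\mu(\dd x)$ on $\{x\neq y\}$ under $x\mapsto|x-y|$, with an added mass $\lambda$ at $\infty$. The function $K(r)=\lambda+\kappa(y,r)$, with $K(\infty)=\lambda$, is non-increasing, and $\sigma_y([r,\infty])\le K(r)$. For $f=\varphi_Q$ we obtain $J(y)\le\one_{2Q}(y)K(\ell(Q))\lesssim\one_{2Q}(y)k(Q)$. With \eqref{easy}, this proves the first assertion.

Now let $a_Q=h_Qb(Q)/k(Q)$. Clearly $f\ge\G h$. Since $b(Q)\le k(Q)$, the sum \eqref{easy} is $\lesssim\|h\|^p$. To estimate \eqref{hard}, fix $y$ and put, for $j\in\mathbb Z$,
\begin{gather*}
I_j=\{r\in(0,\infty]:2^j\le K(r)<2^{j+1}\},\\
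\D_j=\{Q:h_Q>0,\ y\in2Q,\ \ell(Q)\in I_j\},\qquad H_j=\sum_{Q\in\D_j}b(Q)h_Q^p.
\end{gather*}
The sets $I_j$ carry $\sigma_y$, and $\sigma_y(I_j)\le2^{j+1}$. For $Q\in\D_j$ we have $k(Q)\asymp2^j$. Integrating Lemma \ref{L1}(1), with $r$ the least side length in $\D_j$, gives $\sum_{Q\in\D_j}b(Q)\lesssim2^j$. By H\"older's inequality,
$$\sum_{Q\in\D_j}a_Q\lesssim2^{-j}\,2^{j/p'}H_j^{1/p}=2^{-j/p}H_j^{1/p}.$$
If $r\in I_i$, only the families $\D_j$ with $j\ge i$ occur in $f_r(y)$. Young's convolution inequality on $\mathbb Z$ now gives
$$J(y)\lesssim\sum_i\Big(\sum_{j\ge i}2^{-(j-i)/p}H_j^{1/p}\Big)^p\lesssim\sum_jH_j=\sum_Qb(Q)h_Q^p\one_{2Q}(y).$$
Integration in $y$ bounds \eqref{hard} by a constant times $\|h\|^p$.
\end{proof}

\section{Two-weight inequality}\label{S3}

Let $N$ be the least constant in $\|\G h\|_{L^q(\nu)}\le N\|h\|$. For $\phi\ge0$,
$$\int\phi\,\G h\,\dd\nu=\sum_Q|Q|b(Q)h_Q\cdot\frac1{c(Q)}\int_Q\phi\,\dd\nu.$$
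By duality, $N$ is also the least constant in
\begin{equation}\label{dual}
\Big(\sum_Qw(Q)\Big(\int_Q\phi\,\dd\nu\Big)^{p'}\Big)^{1/p'}\le N\|\phi\|_{L^{q'}(\nu)},\qquad\phi\ge0.
\end{equation}
The next lemma is the standard testing theorem on a tree; see \cite{ARS}. We include its short proof.

\begin{lemma}\label{L2}
$N\asymp A_2$.
\end{lemma}

\begin{proof}
Taking $\phi=\one_R$ in \eqref{dual} gives $A_2\le N$. For the converse we may restrict the sum in \eqref{dual} to a finite family of cubes with $\nu(Q)>0$. Let $M\phi$ be the dyadic maximal function with respect to $\nu$, and let $\Omega_j=\{M\phi>2^j\}$. Consider the cubes of the family on which the $\nu$-average of $\phi$ exceeds $2^j$. The maximal ones are disjoint and lie in $\Omega_j$. Since $p'/q'\ge1$, the sum of $w(Q)\nu(Q)^{p'}$ over all these cubes is at most $A_2^{p'}\nu(\Omega_j)^{p'/q'}$. Hence
\begin{align*}
\sum_Qw(Q)\Big(\int_Q\phi\,\dd\nu\Big)^{p'}&\le A_2^{p'}\sum_j2^{(j+1)p'}\nu(\Omega_j)^{p'/q'}\\
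&\lesssim A_2^{p'}\Big(\sum_j2^{jq'}\nu(\Omega_j)\Big)^{p'/q'}\lesssim A_2^{p'}\|M\phi\|_{L^{q'}(\nu)}^{p'}.
\end{align*}
Doob's maximal inequality completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
(1) Sufficiency. Assume that $A_1+A_2<\infty$. Let $F$ be a bounded Borel subset of $\{x\in X:k(x)\le t\}$, and let $\varepsilon>0$. By outer regularity, $F$ can be covered by disjoint cubes of $\D$ that meet $F$, have side at most $\varepsilon$, and have total volume at most $|F|+\varepsilon$. Each of them has $k(Q)\le t$, so
$$\nu(F)\le A_1^qt^{q/p}\sum|Q|^{q/p}.$$
Let $\varepsilon\to0$. If $q>p$, we conclude that $\nu(\{k<\infty\})=0$. If $q=p$, we get $\nu(F)\le A_1^pt|F|$. Applied to subsets of $\{t/2<k\le t\}$, this shows that $\nu\le2A_1^pk(x)\dd x$ on $\{k<\infty\}$.

In either case the last term of \eqref{dom} has $L^q(\nu)$ norm $\lesssim A_1(\int_Xu\,\dd y)^{1/p}$. Proposition \ref{P1} and Lemma \ref{L2} then give $C_*\lesssim A_1+A_2$.

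(2) Necessity. Apply \eqref{two} to the two kinds of functions in Proposition \ref{P2}. The first kind gives $A_1\lesssim C_*$. The second gives $\|\G h\|_{L^q(\nu)}\lesssim C_*\|h\|$ for finitely supported $h$, and then for all $h$ by monotone convergence. Thus $A_2\le N\lesssim C_*$.

(3) The case $p<q$. Clearly $A_1\le A_3$. Fix $R$ with $\nu(R)>0$ and $x\in R$. For $j\ge0$ consider the cubes with $x\in Q\subseteq R$ and $2^{-j-1}<\nu(Q)/\nu(R)\le2^{-j}$. They are nested and $w\le c^{1-p'}$. The sum of $w(Q)$ over them is therefore at most $A_3^{p'}(2^{-j-1}\nu(R))^{-p'/q}$. Since $p'-1-p'/q>0$, summation over $j$ gives
$$\sum_{x\in Q\subseteq R}w(Q)\nu(Q)^{p'-1}\lesssim A_3^{p'}\nu(R)^{p'-1-p'/q}.$$
Integrating over $R$ against $\nu$, we obtain $A_2\lesssim A_3$.

Conversely, put $H(Q)=\sum_{R\supseteq Q}w(R)$. Taking $\phi=\one_Q$ in \eqref{dual} gives $\nu(Q)^{1/q}H(Q)^{1/p'}\le N$. By the mean value theorem and Lemma \ref{L1}(3),
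$$k^-(R)^{1-p'}-k(R)^{1-p'}\lesssim b(R)k(R)^{-p'}.$$
Hence, for $P\supseteq Q$,
$$k(P)^{1-p'}\lesssim k(Q)^{1-p'}+\sum_{Q\subseteq R\subsetneq P}b(R)k(R)^{-p'}.$$
Multiply by $|P|^{1-p'}$ and sum the geometric series in $P$. The result is $G(Q)\lesssim c(Q)^{1-p'}+H(Q)$. Therefore $A_3\lesssim A_1+N\lesssim A_1+A_2$.\qed

\begin{remark}\label{R1}\rm
When $X$ is a cube, step (2) uses only the inequality $\|f\|_{L^q(\nu)}\le C\E_{\R^d}^\lambda(f)^{1/p}$ for smooth $f$ that vanish outside $2X$. This weaker inequality already implies $A_1+A_2\lesssim C$.
\end{remark}

\noindent{\bf Proof of Corollary \ref{C1}.}
Here $b(X)=\lambda$, so \eqref{osc} gives $\E_X^\lambda(f-f_X)\lesssim\E_X^0(f)$. Hence $C_P\lesssim C_*$.

For the converse, choose $Q\in\D$ with $\ell(Q)=\ell(X)/4$ and $\nu(Q)\ge4^{-d}\nu(X)$. Then $\varphi_Q-(\varphi_Q)_X\ge1/2$ on $Q$, and $c(Q)\lesssim\lambda|X|$. Proposition \ref{P2} gives $\nu(X)^{1/q}\lesssim C_P(\lambda|X|)^{1/p}$. For any $f$ we have $\lambda|X|\,|f_X|^p\le\E_X^\lambda(f)$, and so
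$$\|f\|_{L^q(\nu)}\le\|f-f_X\|_{L^q(\nu)}+\nu(X)^{1/q}|f_X|\lesssim C_P\E_X^\lambda(f)^{1/p}.$$
Thus $C_P\asymp C_*$, and Theorem \ref{T1} applies.\qed

\section{Orlicz-Poincar\'e inequality}\label{S4}

From now on $p=2$, $0<\alpha<2$, and $\mu$ is a probability measure. Implied constants may depend on $d,\alpha,\mu$, on the Young function and on the constants in the hypotheses. They never depend on the function, point or cube under consideration.

Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and vanish only at $0$. Put
\begin{gather*}
\|F\|_\Phi=\inf\Big\{t>0:\int\Phi(|F|/t)\dd\mu\le1\Big\},\\
\Phi^*(t)=\sup_{s\ge0}\,(st-\Phi(s)),\qquad \mathscr G=\Big\{g\ge0:\int\Phi^*(g)\dd\mu\le1\Big\}.
\end{gather*}
We use the duality \cite[Section 3.3]{RR}
\begin{equation}\label{orl}
\|F\|_\Phi\le\sup_{g\in\mathscr G}\int|F|g\,\dd\mu\le2\|F\|_\Phi.
\end{equation}

Define $L(t)=1/(t\Phi^{-1}(1/t))$ for $0<t\le1$, and $L(t)=L(1)$ for $t>1$. Let $\psi(t)=tL(t)$ and $\psi(0)=0$. Then $\|\one_B\|_\Phi=\psi(\mu(B))$ for Borel sets $B$. The function $L$ is non-increasing and $\psi$ is non-decreasing. In particular $L(t)\asymp L(t')$ and $\psi(t)\asymp\psi(t')$ when $t\asymp t'$. We assume that for some $0\le\gamma<\alpha/(d+\alpha)$,
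\begin{equation}\label{growth}
L(\theta t)\lesssim\theta^{-\gamma}L(t),\qquad 0<\theta\le1,\quad 0<t\le1.
\end{equation}
This then holds for all $t>0$. With $\delta=\alpha-\gamma(d+\alpha)>0$, the function $\eta_x(r)=r^\alpha L\big((r/\jb{x})^{d+\alpha}\big)$ therefore satisfies
\begin{equation}\label{eta}
\eta_x(\theta r)\lesssim\theta^\delta\eta_x(r),\qquad 0<\theta\le1,\quad r>0.
\end{equation}
Choose radii $r_x\in(0,1]$ such that $\eta_x(r_x)\asymp1$ uniformly in $x$. This is possible because $\eta_x$ is continuous, $\eta_x(0+)=0$ and $\eta_x(1)\ge L(1)$.

\begin{theorem}[Orlicz-Poincar\'e inequality]\label{TO}
Assume \eqref{growth}. There is $C<\infty$ such that
\begin{equation}\label{op}
\|(f-\mu(f))^2\|_\Phi\le C\E(f)\quad\text{for all bounded Lipschitz }f
\end{equation}
if and only if $\sup_xV(x,r_x)<\infty$.
\end{theorem}

We need two lemmas. The first uses the direct jumps between a distant point and the bulk of $\mu$, an idea also present in \cite{JW,WW}. Fix a ball $B_0$ centered at the origin with $\mu(B_0)\ge1/2$, and put $m_f=\mu(f\one_{B_0})/\mu(B_0)$. For $X\in\mathscr W$ let $\lambda_X=\ell(X)^{-d-\alpha}$. Then $\lambda_X\ge\kappa(x_X,\ell(X))$, so Theorem \ref{T1} applies on $X$. Note that $\jb{y}\asymp\ell(X)$ for $y\in2X$.

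\begin{lemma}\label{L3}
For bounded Lipschitz $f$,
$$\int_{\R^d}\frac{(f(y)-m_f)^2}{\jb{y}^{d+\alpha}}\dd y\lesssim\E(f)\qquad\text{and}\qquad\sum_{X\in\mathscr W}\E_X^{\lambda_X}(f-m_f)\lesssim\E(f).$$
\end{lemma}

\begin{proof}
For $x\in B_0$ we have $|x-y|\lesssim\jb{y}$. By Jensen's inequality,
$$\int_{B_0}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\mu(\dd x)\gtrsim\frac{(f(y)-m_f)^2}{\jb{y}^{d+\alpha}}.$$
Integration in $y$ gives the first estimate. The second follows because $\mathscr W$ is a partition.
\end{proof}

The second lemma is the reason why the criteria involve a single radius. It shows that the mass near $x$ cannot make $\kappa(x,r_x)$ much larger than the contribution of the bulk.

\begin{lemma}\label{L4}
Assume \eqref{growth}. Suppose that for some $R_1\ge1$,
\begin{equation}\label{bump}
\psi\big(\mu(B(x,r))\big)\lesssim r^d\kappa(x,r)\quad\text{whenever }|x|\ge R_1\text{ and }0<r\le\frac{|x|}{4\sqrt d}.
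\end{equation}
Then $\kappa(x,r_x)\lesssim\jb{x}^{-d-\alpha}$ for all $x\in\R^d$.
\end{lemma}

\begin{proof}
For $|x|<R_1$, the radii $r_x$ are bounded below by \eqref{eta}, and $\kappa(x,r_x)\le r_x^{-d-\alpha}$. So let $|x|\ge R_1$, and put
$$r_0=\frac{|x|}{4\sqrt d},\qquad\Lambda=\Big(\frac{8\sqrt d}{\jb{x}}\Big)^{d+\alpha}.$$
Then $\kappa(x,r_0)\le\Lambda$. By Fubini's theorem, for $r\le r_0$,
\begin{equation}\label{ode}
\kappa(x,r)=\kappa(x,r_0)+(d+\alpha)\int_r^{r_0}\frac{\mu(B(x,t))}{t^{d+\alpha}}\,\frac{\dd t}t.
\end{equation}

Suppose that $r_x\le t\le r_0$, $\kappa(x,t)\le2\Lambda$ and $\mu(B(x,t))>0$. Then $\mu(B(x,t))\le2\Lambda t^{d+\alpha}$, and so $L(\mu(B(x,t)))\gtrsim L((t/\jb{x})^{d+\alpha})$. From \eqref{bump} and \eqref{eta} we get
$$\frac{\mu(B(x,t))}{t^{d+\alpha}}\lesssim\frac{\Lambda}{\eta_x(t)}\lesssim\Lambda\Big(\frac{r_x}t\Big)^\delta.$$
This bound is trivial if $\mu(B(x,t))=0$.

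Let $T\ge1$. If $Tr_x\le r\le r_0$ and $\kappa(x,r)\le2\Lambda$, the bound holds for all $t\in[r,r_0]$, since $\kappa(x,\cdot)$ is non-increasing. Then \eqref{ode} gives $\kappa(x,r)\le\Lambda(1+C_1T^{-\delta})$, with $C_1$ independent of $x$ and $T$. Fix $T$ with $C_1T^{-\delta}\le1/2$. The continuous function $\kappa(x,\cdot)$ cannot then take the value $2\Lambda$ on $[Tr_x,r_0]$, so $\kappa(x,Tr_x)\le2\Lambda$. If $Tr_x>r_0$, this last inequality holds by monotonicity. Finally, $\kappa(x,r_x)\le T^{d+\alpha}\kappa(x,Tr_x)$.
\end{proof}

We also record a test function. Let $Q$ be the cube with center $x$ and side $2r$, where $0<r\le|x|/(4\sqrt d)$. Apply Proposition \ref{P2} with $X=\R^d$, $\lambda=0$ and a grid containing $Q$. The function $\varphi=\varphi_Q$ satisfies
\begin{equation}\label{test}
\one_{B(x,r)}\le\varphi\le\one_{\{z:\,|z|\ge|x|/2\}},\qquad\E(\varphi)\lesssim r^d\kappa(x,r).
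\end{equation}

\noindent{\bf Proof of Theorem \ref{TO}.}
(1) Sufficiency. Fix $g\in\mathscr G$ and $X\in\mathscr W$. We apply Theorem \ref{T1} with $p=q=2$, $\lambda=\lambda_X$ and the time-changed measure $\nu=\one_Xg\mu$. By \eqref{orl}, $\nu(B)\le2\psi(\mu(B))$ for every Borel set $B$.

Put $\eta(r)=r^\alpha L(\lambda r^{d+\alpha})$ and $\rho=r_{x_X}$. For $x\in X$ we have $\eta\asymp\eta_x$. Hence $\eta(r_x)\asymp1$, and $r_x\asymp\rho$ by \eqref{eta}.

Let $Q\in\D$ with $\ell(Q)\ge\rho$. Then $Q$ is covered by $\lesssim|Q|/\rho^d$ balls $B(x,r_x)$ with $x\in Q$. By hypothesis each of them has $\mu$-measure $\lesssim\lambda\rho^{d+\alpha}$. Its $\nu$-measure is therefore $\lesssim\psi(\lambda\rho^{d+\alpha})=\lambda\rho^d\eta(\rho)\lesssim\lambda\rho^d$. It follows that
\begin{equation}\label{large}
\frac{\nu(Q)}{c(Q)}\lesssim\frac{\lambda}{k(Q)}\le1,\qquad\ell(Q)\ge\rho.
\end{equation}

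Now let $\ell(Q)<\rho$, and put $t=\lambda\ell(Q)^{d+\alpha}$. The monotonicity of $L$ and $\psi$ gives $\psi(\mu(Q))\le(\mu(Q)+t)L(t)$. On the other hand, $c(Q)\ge|Q|(b(Q)+\lambda)\ge\ell(Q)^{-\alpha}(\mu(Q)+t)$. Hence
\begin{equation}\label{small}
\frac{\nu(Q)}{c(Q)}\le2\eta(\ell(Q))\lesssim\Big(\frac{\ell(Q)}\rho\Big)^\delta,\qquad\ell(Q)<\rho.
\end{equation}

Estimates \eqref{large} and \eqref{small} show that $A_1\lesssim1$. They also bound the Green potential of $\nu$. Indeed, for $x\in X$,
\begin{align*}
\sum_{Q\ni x}w(Q)\nu(Q)&=\sum_{Q\ni x}\frac{b(Q)}{k(Q)}\frac{\nu(Q)}{c(Q)}\\
&\lesssim\lambda\sum_{Q\ni x}\Big(\frac1{k^-(Q)}-\frac1{k(Q)}\Big)+\sum_{Q\ni x,\ \ell(Q)<\rho}\Big(\frac{\ell(Q)}\rho\Big)^\delta\lesssim1.
\end{align*}
Integrating over a cube $R$ against $\nu$ gives $A_2\lesssim1$.

By Theorem \ref{T1}, $\int_X(f-m_f)^2g\,\dd\mu\lesssim\E_X^{\lambda_X}(f-m_f)$, uniformly in $X$ and $g$. Sum over $X$, use Lemma \ref{L3}, and take the supremum over $g$. By \eqref{orl} we obtain $\|(f-m_f)^2\|_\Phi\lesssim\E(f)$. Jensen's inequality gives
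$$(\mu(f)-m_f)^2\le\mu((f-m_f)^2)\le\Phi^{-1}(1)\|(f-m_f)^2\|_\Phi.$$
Since $\|1\|_\Phi=1/\Phi^{-1}(1)$, inequality \eqref{op} follows.

(2) Necessity. Choose $R_1\ge1$ with $\mu(\{|z|\ge R_1/2\})\le1/2$. For $|x|\ge R_1$, the function in \eqref{test} satisfies $\varphi-\mu(\varphi)\ge1/2$ on $B(x,r)$. Thus \eqref{op} implies \eqref{bump}. By Lemma \ref{L4},
$$V(x,r_x)\le\jb{x}^{d+\alpha}\kappa(x,r_x)\lesssim1,$$
as required.\qed

\section{Proofs of Theorems \ref{TP}, \ref{TL} and \ref{TS}}\label{proofs}

\noindent{\bf Proof of Theorem \ref{TP}.}
Take $\Phi(t)=t$ in Theorem \ref{TO}. Then $L\equiv1$, and we may choose $r_x=1$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{TL}.}
Take $\Phi(t)=t\log(1+t)$. By \cite[Proposition 4.1]{BG}, the quantities $\sup_{a\in\R}\mathrm{Ent}((f+a)^2)$ and $\|(f-\mu(f))^2\|_\Phi$ are comparable, with absolute constants. Since $\E(f+a)=\E(f)$, the logarithmic Sobolev inequality is equivalent to \eqref{op}. On $(0,1]$ we have $L(t)\asymp\log(e/t)$, so \eqref{growth} holds for every $\gamma>0$. The radii $r_x=\log^{-1/\alpha}(e+|x|)$ satisfy $\eta_x(r_x)\asymp1$, and Theorem \ref{TO} applies.\qed

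\medskip
For $\Phi(t)=t\log^\xi(e+t)$ we have $L(t)\asymp\log^\xi(e/t)$. The same argument, with $r_x=\log^{-\xi/\alpha}(e+|x|)$, gives the third row of the table.

\medskip
\noindent{\bf Proof of Theorem \ref{TS}.}
For a dyadic cube $R\subseteq X\in\mathscr W$, the mass in $B_0$ gives $\kappa(x_R,\ell(R))\gtrsim\lambda_X$. Condition \eqref{sob} therefore says that $A_3$, computed with $p=2$, $\lambda=\lambda_X$ and $\nu=\one_X\mu$, is bounded uniformly in $X$.

If this is so, then Theorem \ref{T1} and Lemma \ref{L3} give
$$\|f-\mu(f)\|_{L^q(\mu)}^2\le4\|f-m_f\|_{L^q(\mu)}^2\le4\sum_{X\in\mathscr W}\|f-m_f\|_{L^q(\one_X\mu)}^2\lesssim\E(f).$$

Conversely, assume the Sobolev inequality, and let $f$ be smooth and vanish outside $2X$. Then $|\mu(f)-m_f|\le2\|f-\mu(f)\|_{L^q(\mu)}\lesssim\E(f)^{1/2}$. By Lemma \ref{L3},
$$m_f^2\lesssim\E(f)+\int\frac{f(y)^2}{\jb{y}^{d+\alpha}}\dd y\lesssim\E_{\R^d}^{\lambda_X}(f).$$
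Hence $\|f\|_{L^q(\mu)}^2\lesssim\E_{\R^d}^{\lambda_X}(f)$, uniformly in $X$. Remark \ref{R1} and step (3) in the proof of Theorem \ref{T1} yield \eqref{sob}.

For the last assertion take $\Phi(t)=t^{q/2}$. Then $L(t)=t^{-\gamma}$ on $(0,1]$, with $\gamma=1-2/q$. The condition $\gamma<\alpha/(d+\alpha)$ means that $q<2+2\alpha/d$. In this range $r_x=\jb{x}^{-\beta_q}$ solves $\eta_x(r_x)=1$, and Theorem \ref{TO} applies.\qed

\section{Super-Poincar\'e inequality}\label{S6}

\noindent{\bf Proof of Theorem \ref{TSP}.}
(1) Sufficiency. Tile $\R^d$ by cubes of side $\ell\le1/(2\sqrt d)$. Let $\E_Q(f)$ be the part of the integral \eqref{form} over $Q\times Q$. Jensen's inequality gives
\begin{equation}\label{loc}
\int_Q(f-f_Q)^2\dd\mu\lesssim\ell^\alpha\E_Q(f).
\end{equation}
Since $V(x,1)\to0$, all but finitely many cubes of the tiling satisfy $\mu(Q)/|Q|\le\ell^\alpha\jb{y}^{-d-\alpha}$ for every $y\in Q$. On such a cube, \eqref{loc} and the bound $(f_Q-m_f)^2\le|Q|^{-1}\int_Q(f-m_f)^2\dd y$ give
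$$\int_Qf^2\dd\mu\lesssim\ell^\alpha\E_Q(f)+\ell^\alpha\int_Q\frac{(f(y)-m_f)^2}{\jb{y}^{d+\alpha}}\dd y+\mu(Q)m_f^2.$$
On each of the finitely many other cubes with $\mu(Q)>0$ we use \eqref{loc} together with
$$\int_Qf^2\dd\mu\le\int_Q(f-f_Q)^2\dd\mu+\frac{\mu(|f|)^2}{\mu(Q)}.$$
Sum over all cubes, and apply Lemma \ref{L3} and $|m_f|\le2\mu(|f|)$. We obtain
$$\mu(f^2)\le C\ell^\alpha\E(f)+C_\ell\,\mu(|f|)^2,$$
where $C_\ell<\infty$ and $C$ does not depend on $\ell$. Taking $\ell$ small proves \eqref{spi}.

(2) Necessity. Given $\varepsilon>0$, choose $R_\varepsilon\ge4\sqrt d$ such that $\beta(\varepsilon)\mu(\{|z|\ge R_\varepsilon/2\})\le1/2$. Let $|x|\ge R_\varepsilon$, and let $\varphi$ be as in \eqref{test}. The Cauchy-Schwarz inequality gives $\beta(\varepsilon)\mu(\varphi)^2\le\mu(\varphi^2)/2$. Hence \eqref{spi} implies
\begin{equation}\label{last}
\mu(B(x,r))\le2\varepsilon\E(\varphi)\lesssim\varepsilon r^d\kappa(x,r),\qquad0<r\le\frac{|x|}{4\sqrt d},
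\end{equation}
with a constant independent of $\varepsilon$. For $\varepsilon=1$ this is \eqref{bump} with $L\equiv1$, so Lemma \ref{L4} gives $\kappa(x,1)\lesssim\jb{x}^{-d-\alpha}$. Now \eqref{last} with $r=1$ shows that $V(x,1)\lesssim\varepsilon$ for $|x|\ge R_\varepsilon$.\qed

\medskip
\noindent{\bf Proof of Example \ref{E1}.}
For $r\le1$ we have $\mu_1(B(x,r))\asymp r^dv(x)$. Thus $V(x,r)\asymp r^{-\alpha}\log^{-\tau}(e+|x|)$ for $\mu_1$.

A ball of radius $r\le1$ meets a bounded number of the balls $B(z,e^{-|z|})$, so $\mu_2(B(x,r))\lesssim v(x)$. The reverse bound holds when $x\in\mathbb Z^d$ and $r\ge e^{-|x|}$. Thus $V(x,r)\lesssim r^{-d-\alpha}\log^{-\tau}(e+|x|)$ for $\mu_2$, and this is sharp at such points.

It remains to insert $r=1$ and $r=\log^{-1/\alpha}(e+|x|)$ in Theorems \ref{TP}, \ref{TL} and \ref{TSP}.\qed

\medskip
\noindent{\bf Proof of Example \ref{E2}.}
We have $\mu(B(x,1))\lesssim\jb{x'}^{-a}e^{-|x''|^2/2}$ for all $x$, and $\mu(B(x,1))\asymp\jb{x'}^{-a}$ when $x''=0$. Since $\jb{x}\le\jb{x'}\jb{x''}$, the function $V(\cdot,1)$ is bounded exactly when $a\ge d+\alpha$. Theorem \ref{TP} gives the criterion. Direct integration shows that $\mu(\{|x|>r\})\asymp r^{j-a}$ for $r\ge1$.\qed

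\end{document}
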